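\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\XR}{X_{\R}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\conj}{\mathrm{conj}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}

\begin{document}
\title[Non-algebraic real structures]{Real Lefschetz fibrations and\\ non-algebraic real structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A real structure on a symplectic or contact manifold is an involution which reverses the sign of the form. We show that a fixed projective surface can have many more of them than algebraic geometry provides.
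We construct a simply connected projective surface and a K\"ahler form on it which admits, for every odd $k$, an anti-symplectic involution whose fixed set is a torus of homological divisibility $k$. These involutions are pairwise non-conjugate, even by homeomorphisms, and only finitely many of them can have the topological type of a complex conjugation. It follows that the contact link of a single threefold singularity can carry infinitely many topologically distinct real structures.
We also prove that a real K\"ahler surface $X$ with nonempty real part $\XR$ and spin quotient satisfies $\chi(\XR)\leq\sigma(X)$. An anti-symplectic involution of a sextic surface violates this inequality.
\end{abstract}

\maketitle

\section{Introduction and basic definitions}

Let $X$ be an oriented manifold of dimension $2n$ (respectively $2n-1$). An involution $c$ of $X$ is called a {\em real structure} if \\
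(i) $c$ multiplies the orientation by $(-1)^n$; \\
(ii) its fixed set $\XR$, the {\em real part}, is empty or of dimension $n$ (respectively $n-1$).

A symplectic or contact form is {\em $c$-real} if $c$ reverses its sign. By a {\em real K\"ahler surface} we mean a compact connected K\"ahler surface with an anti-holomorphic involution.

F.~\"Ozt\"urk and N.~Salepci \cite{os} related real contact structures to real open books, with the aim of studying real algebraic singularities by contact topology. Since then it has been shown that every closed real 3-manifold has a real contact structure \cite{co}, and real tight structures on lens spaces have been compared with real surface singularities \cite{oo}. In dimension four the role of real open books is played by real Lefschetz pencils and fibrations \cite{ga,sa}. Behind this programme lies a basic question: how closely do real symplectic and contact manifolds imitate real algebraic ones?

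There is evidence that the imitation is close. Many of the classical restrictions on the topology of real algebraic surfaces have topological proofs \cite{dk}, and the classification of anti-symplectic involutions of rational surfaces announced in \cite{ks} parallels the algebraic one. Differences are known in the presence of additional structure. There are non-algebraic real elliptic Lefschetz fibrations \cite{sa}, and there are real pseudoholomorphic plane curves whose complex orientations are algebraically unrealizable \cite{or}. Here we show that the two categories already differ in the topology of the pair $(X,\XR)$, even when $X$ is a projective surface with a K\"ahler form.

\begin{defi}
A closed real 4-manifold $(X,c)$ is {\em of algebraic type} if there are a real K\"ahler surface $X'$ and an orientation preserving homeomorphism $(X,\XR)\to(X',X'_{\R})$.
\end{defi}

Real surfaces of general type with given Chern numbers have finitely many topological types. Our main result is that this finiteness fails in the symplectic category. {\em There is a simply connected projective surface with a K\"ahler form which is real for infinitely many real structures, the pairs $(X,\XR)$ being pairwise non-homeomorphic. All but finitely many of them are not of algebraic type} (Theorem~\ref{infinite}). As a consequence, the link of one isolated threefold singularity has infinitely many topologically distinct real structures for which its natural contact form is real (Theorem~\ref{link}).

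We also find a numerical restriction which separates the two categories. {\em If $(X,c)$ is a real K\"ahler surface with $\XR\neq\emptyset$ and $X/c$ is spin, then $\sigma(X/c)\geq 0$; equivalently $\chi(\XR)\leq\sigma(X)$} (Theorem~\ref{inequality}). S.~Finashin and E.~Shustin \cite{fs} constructed spin quotients of every signature $16k>0$, so the signatures which occur are exactly the nonnegative multiples of $16$. The inequality implies that a connected real part of a sextic surface in $\C P^3$ which is null-homologous modulo~2 has Euler characteristic $-64$ (Proposition~\ref{connected}). In contrast, a sextic has an anti-symplectic involution whose real part is a null-homologous torus (Theorem~\ref{sextic}).

As far as we know, these are the first anti-symplectic involutions of K\"ahler surfaces which are shown not to be of algebraic type. A real symplectic manifold with spin quotient of nonzero signature, built from elliptic surfaces by fiber sums, is reported in \cite{fs}. The exotic involutions of \cite{ba,jt} answer a different question, since they are topologically conjugate to each other.

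Our constructions use the twisted fiber sums of Matsumoto's fibration, an idea of B.~Ozbagci and A.~Stipsicz \cite{ozs}, and the observation, found in D.~Auroux \cite{au}, that a twist by an element of the monodromy group can be undone. The point of the present work is that a symmetric pair of twists can be undone symplectically but not equivariantly. The constructions are in Section~\ref{constructions}. The inequality is proved in Section~\ref{signature}.

In the sequel we identify homology classes of closed manifolds with their Poincar\'e duals. The {\em divisibility} of a nonzero class in a free abelian group is the largest integer which divides it.

\subsection{Real fibrations}

A {\em fibration} is a smooth map $\pi$ from a closed oriented 4-manifold $X$ onto $S^2$ with connected fibers and finitely many critical values. We write $\Sigma$ for a regular fiber.

\begin{defi}
A real structure $c$ on $X$ is {\em fibered} if $\pi\circ c=\rho\circ\pi$, where $\rho$ is an involution of $S^2$ which fixes a circle and exchanges the two hemispheres bounded by it.
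\end{defi}

Such a $c$ reverses the orientation of the fibers, so $c_*[\Sigma]=-[\Sigma]$. The next lemma is a real version of the argument of Thurston and Gompf (see \cite[Section~10.2]{gs}).

\begin{lemma}\label{thurston}
Let $\pi:X\to\C P^1$ be a holomorphic fibration, and let $\omega_0$ be a K\"ahler form whose class is a linear combination of $K_X$ and $[\Sigma]$. Let $c$ be a fibered real structure which is anti-holomorphic near the critical points of $\pi$. Then for all large $\lambda$ there is a $c$-real symplectic form $\omega$, positive on the regular fibers, which is isotopic to a K\"ahler form in the class $[\omega_0]+\lambda[\Sigma]$.

If $\pi$ is trivialized over an annulus $E$ of regular values lying in an open hemisphere, then $\omega$ can be chosen to be a product form over a neighborhood of the core circle of $E$.
\end{lemma}

\noindent {\it Proof:}
Let $J$ be the complex structure and let $\nu$ be a positive area form on $\C P^1$ of area 1 with $\rho^*\nu=-\nu$. Call a closed 2-form $\eta$ {\em vertically positive} if $\eta(v,Jv)>0$ for all nonzero $v\in\ker d\pi$. We have $\pi^*\nu(v,Jv)\geq0$, with equality only on $\ker d\pi$. By compactness, for a vertically positive $\eta$ the form $\eta+\lambda\pi^*\nu$ tames $J$ when $\lambda$ is large.

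By the hypotheses on $c$, the form $-c^*\omega_0$ is vertically positive. Hence $-c^*(\omega_0+\lambda\pi^*\nu)$ tames both $J$ and $-c^*J$, which gives $c^*K_X=-K_X$. Therefore $c^*[\omega_0]=-[\omega_0]$. The form $\eta=\frac12(\omega_0-c^*\omega_0)$ is thus vertically positive, anti-invariant and cohomologous to $\omega_0$. Put $\omega=\eta+\lambda\pi^*\nu$. The segment from $\omega$ to the K\"ahler form $\omega_0+\lambda\pi^*\nu$ consists of cohomologous forms taming $J$, and Moser's theorem applies.

On $\Sigma\times E$ the class $K_X$ is pulled back from $\Sigma$ and the class $[\Sigma]$ vanishes. So there $\eta=\omega_\Sigma+d\beta$, where $\omega_\Sigma$ is an area form on $\Sigma$. Let $\mu:E\to[0,1]$ be a cutoff function equal to $1$ near the core. Replace $\eta$ by $\eta-d(\mu\beta)+c^*d(\mu\beta)$. On a fiber over $E$ the new form is $(1-\mu)\eta+\mu\,\omega_\Sigma$, so it is still vertically positive. Near the core it equals $\omega_\Sigma$.
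\hfill $\Box$ \\

\subsection{Real doubles}

A Lefschetz fibration over a disk or a sphere is described by a word in right-handed Dehn twists $\tau_v$ along its vanishing cycles. In genus at least 2, Hurwitz equivalent words give isomorphic fibrations \cite{ka,ma}. The isomorphism is built starting from the complex charts at the critical points, so it can be taken to match given charts. A subword whose product is the identity can be moved past any letter by Hurwitz moves, without changing either.

Let $X_+$ be a Lefschetz fibration over a disk with closed fiber $\Sigma$ and word $U$. Let $c_\Sigma$ be a real structure on $\Sigma$, and suppose that the product of $U$ is represented by a diffeomorphism $f$ commuting with $c_\Sigma$. Then $c_\Sigma$ acts fiberwise on the mapping torus $M=\partial X_+$ of $f$ and reverses its orientation.

\begin{defi}
The {\em real double} of $X_+$ is the manifold $X_+\cup_M X_-$, where $X_-$ is a second copy of $X_+$ glued by this involution. Its real structure exchanges the two copies.
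\end{defi}

This is the 4-dimensional counterpart of the model of a real open book as two exchanged cylinders \cite[Section~1.1]{os}. The real part is the mapping torus of $f$ on the fixed set of $c_\Sigma$. After reversing the orientations of the base and of the fiber of $X_-$, the real double is a Lefschetz fibration over $S^2$. Its real structure is fibered and is anti-holomorphic in the charts at the critical points. Its word is $U\bar U$, where $\bar U$ is $U$ read backwards with each $\tau_v$ replaced by $\tau_{c_\Sigma(v)}$.

\subsection{Dragging a fiber}

\begin{lemma}\label{drag}
Let $\pi:Z\to S^2$ be a fibration, trivialized as $\Sigma\times\Delta$ over a closed disk $\Delta$ of regular values. Let $\gamma$ be a loop of regular values based at the center of $\Delta$, and identify $\Sigma$ with the central fiber.
\begin{itemize}
\item[(a)] Let $\varphi$ be any representative of the monodromy along $\gamma$. There is a diffeomorphism $\psi$ of $Z$ which takes fibers to fibers, equals $\varphi\times\id$ on $\Sigma\times\Delta$, and is the identity near the singular fibers.
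\item[(b)] Suppose that $Z$ has a symplectic form which is positive on the regular fibers and is a product on $\Sigma\times\Delta$. There is a symplectomorphism $\psi$, supported in a given neighborhood of $\pi^{-1}(\gamma)$, which near $\Sigma$ equals $\varphi\times\id$ for some representative $\varphi$ of the monodromy along $\gamma$.
\end{itemize}
\end{lemma}

\noindent {\it Proof:}
(a) Choose an isotopy of $S^2$, supported away from the critical values, which carries $\Delta$ around $\gamma$ and returns it by the identity. Lift it with a connection. Over $\Delta$ the final map is a family of diffeomorphisms of $\Sigma$ isotopic to $\varphi$. Since $\Delta$ is contractible, a fiberwise isotopy supported over a neighborhood of $\Delta$ makes this family constantly equal to $\varphi$.

(b) Parallel transport along $\gamma$, by the symplectic orthogonals of the fibers, gives symplectic embeddings $i_t:\Sigma\to Z$ with $i_0=\id$ and $i_1=\varphi$. A trivialization of $TS^2$ along the loop trivializes their normal bundles. By the parametric symplectic neighborhood theorem the $i_t$ extend to symplectic embeddings $j_t$ of $\Sigma\times\Delta'$, for a small disk $\Delta'$, with $j_0=\id$ and $j_1=\varphi\times\id$. The velocity of $j_t$ is dual to a closed 1-form. This form vanishes on $i_t(\Sigma)$, because the velocity there is orthogonal to the fiber. Hence it is exact. Cutting off its primitive gives a Hamiltonian isotopy, whose final map is $\psi$.
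\hfill $\Box$ \\

\section{Real symplectic structures on projective surfaces}
\label{constructions}

\subsection{Infinitely many real structures on one surface}

\begin{theorem}\label{infinite}
There are a simply connected smooth projective surface $X$ and a K\"ahler form $\omega$ on $X$ with the following property. For every odd $k\geq1$ there is an involution $c_k$ of $X$ with $c_k^*\omega=-\omega$, whose real part is a torus $T_k$ of divisibility $k$ in $H_2(X;\Z)$.

In particular the pairs $(X,T_k)$ are pairwise non-homeomorphic. Only finitely many of the $(X,c_k)$ are of algebraic type.
\end{theorem}

In this subsection $\Sigma$ has genus 2, the curves $a_1,\ldots,a_5$ form a standard chain, and $\tau_i=\tau_{a_i}$. Put
$W_0=(\tau_1\tau_2\tau_3\tau_4\tau_5\tau_5\tau_4\tau_3\tau_2\tau_1)^2$. We use three known results.

\begin{itemize}
\item[(F1)] A word with trivial product, made of 20 twists along nonseparating curves which generate the mapping class group $\Mod(\Sigma)$, is Hurwitz equivalent to $W_0$. This is a special case of the theorem of B.~Siebert and G.~Tian \cite{st}; see also \cite{au}.
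\item[(F2)] If $V$ is any word with trivial product, then $VW_0^N$ is the word of a holomorphic Lefschetz fibration for all large $N$ \cite{au}.
\item[(F3)] There is a word $W$ with trivial product, with 6 nonseparating and 2 separating vanishing cycles, whose total space is $(T^2\times S^2)\#4\overline{\C P}{}^2$. A genus 2 fibration with $n$ nonseparating and $s$ separating vanishing cycles has signature $-(3n+s)/5$ \cite{ma}.
\end{itemize}

First we choose a real structure on $\Sigma$. Take a sphere with two holes $H_1,H_2$ in the northern hemisphere and their mirror images $\bar H_1,\bar H_2$ in the southern one. Glue $\partial H_1$ to $\partial\bar H_2$, and glue $\partial \bar H_1$ to $\partial H_2$ by the mirror map, to obtain an orientable surface $\Sigma$. The reflection of the sphere gives a real structure $c_\Sigma$. Let $a_3$ be the equator and let $a_1,a_5$ be the two glued circles. Then $a_3$ is the real part and $c_\Sigma(a_1)=a_5$. The three curves cut $\Sigma$ into two pairs of pants, each bounded by all of them. So they extend to a standard chain, and we can orient them so that
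\begin{equation}\label{pants}
[a_3]=[a_1]+[a_5].
\end{equation}

\begin{lemma}\label{half}
The product of the word $A=\tau_2\tau_1\tau_1\tau_2\,\tau_3\tau_2\tau_1\tau_1\tau_2\tau_3$ is represented by a diffeomorphism $f$ which commutes with $c_\Sigma$ and is the identity near $a_3$. The letters of $A\bar A$ generate $\Mod(\Sigma)$, and $A\bar A$ is Hurwitz equivalent to $W_0$.
\end{lemma}

\noindent {\it Proof:}
The braid relations give $\tau_1^2A=(\tau_1\tau_2\tau_3)^4$, and the chain relation gives $(\tau_1\tau_2\tau_3)^4=\tau_5^2$. So we can take $f=\tau_1^{-2}\tau_5^2$. We choose the two twists with disjoint supports away from $a_3$ and with $c_\Sigma\tau_1c_\Sigma=\tau_5^{-1}$. Then $f$ commutes with $c_\Sigma$.

The curve $c_\Sigma(a_2)$ misses $a_1$ and meets each of $a_3$ and $a_5$ once. Hence it is obtained from $a_4$ by powers of $\tau_3$ and $\tau_5$. The letters of $A\bar A$ include $\tau_1,\tau_2,\tau_3,\tau_5$ and $\tau_{c_\Sigma(a_2)}$, so they generate a group containing all the $\tau_i$. Now (F1) applies.
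\hfill $\Box$ \\

\begin{lemma}\label{divisible}
Let $k$ be odd and $N\geq1$. Let $W'$ be a word with trivial product, and suppose that the intersection numbers $v\cdot a_5$ of its vanishing cycles $v$ have greatest common divisor $k$. Then the real double $X$ of the fibration with word $W'A^N$ is simply connected, and its real part $T=a_3\times S^1$ has divisibility $k$.
\end{lemma}

\noindent {\it Proof:}
The group $\pi_1(X)$ is a quotient of $\pi_1(\Sigma)$ in which the vanishing cycles and their images under the monodromy die. The monodromy group is $\Mod(\Sigma)$, so all nonseparating curves die and $\pi_1(X)=1$.

We use coefficients in $\Z/m$. The Mayer--Vietoris map $H^1(M)\to H^2(X)$ is dual to the map $H_2(M)\to H_2(X)$. So $m$ divides $[T]$ if and only if the class $\ell_T\in H^1(M)$ dual to $T$ is a sum of restrictions of classes $\ell_\pm\in H^1(X_\pm)$. On the fiber, $\ell_T$ is the functional $x\mapsto x\cdot a_3$.

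Since $X_\pm$ is $\Sigma\times D^2$ with 2-handles attached along the vanishing cycles, $H^1(X_\pm)$ consists of the functionals on $H_1(\Sigma)$ which kill these cycles. A functional killing $a_1,a_2,a_3$ is a multiple of $x\mapsto x\cdot a_5$. Hence $H^1(X_+)$ consists of the functionals $x\mapsto u_+\,(x\cdot a_5)$ with $u_+k=0$. By symmetry $H^1(X_-)$ consists of the functionals $x\mapsto u_-\,(x\cdot a_1)$ with $u_-k=0$.

If $m$ divides $[T]$, then \eqref{pants} forces $u_+=u_-=1$, so $m$ divides $k$.

Conversely let $m=k$ and take $u_+=u_-=1$. Then $\ell_T-\ell_+-\ell_-$ vanishes on the fiber, so it is a multiple of the class dual to the fiber in $M$. Thus $[T]=j[\Sigma]$ in $H_2(X;\Z/k)$ for some $j$. The real structure fixes $[T]$ and reverses $[\Sigma]$, so $2[T]=0$ modulo $k$. As $k$ is odd, it divides $[T]$.
\hfill $\Box$ \\

\noindent {\it Proof of Theorem~\ref{infinite}:}

Step 1: {\em The surface.} Let $(X,c)$ be the real double of the fibration with word $WA^N$. Its word is $WA^N\bar A^N\bar W$. Moving subwords with trivial product, beginning with the innermost $A\bar A$, we change it to $W\bar W(A\bar A)^N$, and by Lemma~\ref{half} to $W\bar WW_0^N$. By (F2) we can fix $N\geq3$ so that $X$ is a complex surface and the fibration is holomorphic. We match the charts at the critical points, so that $c$ is anti-holomorphic near them. As in Lemma~\ref{divisible}, $X$ is simply connected.

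The fibers are stable curves of genus 2, so $K_X$ has positive degree on each of their components. Hence $K_X+b[\Sigma]$ is ample for large integers $b$, and Lemma~\ref{thurston} applies. Let $D$ be a disk in the upper hemisphere which encloses the critical values of the subword $W$, and let $\bar D=\rho(D)$. The fibration is trivial near $\partial D$. We obtain a $c$-real symplectic form $\omega$ which is a product over neighborhoods of $\partial D$ and $\partial\bar D$, and which is isotopic to a K\"ahler form in an integral class. This form is now fixed. It suffices to find the involutions for $\omega$, since we can then carry them along the isotopy.

Step 2: {\em The involutions.} Remove the part of $X$ over the interiors of $D$ and $\bar D$, and collapse the circles $\{x\}\times\partial D$ and $\{x\}\times\partial\bar D$ to points. Since $\omega$ is a product there, the result is a closed real symplectic manifold $(Z,\omega,c)$. It is a Lefschetz fibration with word $A^N\bar A^N$. It has two regular fibers $\Sigma_1$ and $\Sigma_2=c(\Sigma_1)$ near which $\omega$ is a product, and $Z^\circ=Z\setminus(\Sigma_1\cup\Sigma_2)$ is an open subset of $X$.

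By Lemma~\ref{half}, any given mapping class is the monodromy of $Z$ along some loop based at $\pi(\Sigma_1)$ and avoiding $\pi(\Sigma_2)$. Lemma~\ref{drag}(b) gives a symplectomorphism $\psi$ of $Z$ which is the identity near $\Sigma_2$ and equals $\varphi\times\id$ near $\Sigma_1$, with $\varphi$ in the given class. Put
$$\Psi=\psi\circ(c\circ\psi\circ c).$$
This is a symplectomorphism. It equals $\psi$ near $\Sigma_1$ and $c\circ\psi\circ c$ near $\Sigma_2$. So it commutes with $c$ near $\Sigma_1\cup\Sigma_2$, although it need not do so elsewhere. Therefore
$$
c_\varphi=\left\{\begin{array}{ll}\Psi^{-1}\circ c\circ\Psi & \mbox{on } Z^\circ,\\ c & \mbox{on } X\setminus Z^\circ\end{array}\right.
$$
is a smooth involution of $X$ with $c_\varphi^*\omega=-\omega$.

The map $\Psi$ identifies $(Z^\circ,c_\varphi)$ with $(Z^\circ,c)$. After this identification, the piece over $D$ is attached by $\varphi\times\id$ and the piece over $\bar D$ by the mirror map. Thus $(X,c_\varphi)$ is equivariantly diffeomorphic to the real double of the fibration with word $\varphi(W)A^N$, where $\varphi(W)$ is $W$ with each $\tau_v$ replaced by $\tau_{\varphi(v)}$.

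Step 3: {\em The real parts.} The total space of $W$ has positive first Betti number. So the vanishing cycles of $W$ lie in a proper direct summand of $H_1(\Sigma;\Z)$. One of them, say $e_1$, is nonseparating and hence primitive. Choose a basis $e_1,\ldots,e_4$ of $H_1(\Sigma;\Z)$ such that all the vanishing cycles lie in the span of $e_1,e_2,e_3$. The functional $\ell$ with values $k,0,0,1$ on this basis is primitive, and its values on the vanishing cycles have greatest common divisor $k$. The group $\Mod(\Sigma)$ acts transitively on primitive functionals, so we can choose $\varphi$ with $\varphi(x)\cdot a_5=\ell(x)$. By Lemma~\ref{divisible}, the real part of $c_k=c_\varphi$ is a torus of divisibility $k$.

Step 4: {\em Comparison with algebraic surfaces.} The fibration of $X$ has $20N+12$ nonseparating and 4 separating vanishing cycles. By (F3), $2\chi(X)+3\sigma(X)=4N>9$. So a K\"ahler surface homeomorphic to $X$, with its orientation, is of general type and has the Chern numbers of $X$.

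Real surfaces of this kind have finitely many equivariant diffeomorphism types, by the standard boundedness argument. Their minimal models are real and have bounded Chern numbers, and the surfaces are recovered by a bounded number of blow-ups at real points or conjugate pairs. The 5-canonical models are real subvarieties of bounded degree in projective spaces of bounded dimension. They are therefore parametrized by the real points of a scheme of finite type. This scheme has a finite stratification such that the minimal resolutions form a smooth family over each stratum, and the real locus of each stratum has finitely many components. Since the pairs $(X,T_k)$ are pairwise non-homeomorphic, only finitely many of them are of algebraic type.
\hfill $\Box$ \\

\subsection{Real contact structures on the link of a singularity}

\begin{theorem}\label{link}
There is a normal isolated complex threefold singularity whose link $Y$, with a contact form $\alpha$ defining its natural contact structure, has infinitely many real structures for which $\alpha$ is real and no two of which are conjugate by a homeomorphism.
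\end{theorem}

\noindent {\it Proof:}
In Theorem~\ref{infinite} we arranged that $[\omega]=c_1(L)$ for an ample line bundle $L$. Contracting the zero section of $L^{-1}$ gives a normal isolated singularity. Its link $Y$ is the unit circle bundle of $L^{-1}$, and $\alpha$ is a connection form with curvature proportional to $\omega$.

The pullback of $L^{-1}$ by $c_k$ has the same curvature as the conjugate of $L^{-1}$. Since $X$ is simply connected, the two are isomorphic as bundles with connection. So $c_k$ lifts to an anti-linear isometry $\hat c_k$ which preserves the connection, and $\hat c_k^*\alpha=-\alpha$. The square of $\hat c_k$ is parallel, hence a constant. Over a real point it is the square of a reflection of $\C$, so the constant is 1.

The real part of $\hat c_k$ is a double cover of $T_k$. By the Gysin sequence, $H_2(Y;\Z)$ is identified with the kernel of $[\omega]$ on $H_2(X;\Z)$, which is a direct summand. So each component of the real part has divisibility $k$ or $2k$ in $H_2(Y;\Z)$. This determines the odd number $k$.
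\hfill $\Box$ \\

\subsection{A real symplectic sextic}

Theorem~\ref{infinite} does not say which of the involutions are non-algebraic. Here is an explicit example on a familiar surface.

\begin{theorem}\label{sextic}
There are a nonsingular sextic surface $X\subset\C P^3$, a K\"ahler form $\omega$ on $X$, and an involution $c$ with $c^*\omega=-\omega$, whose real part is a single torus, null-homologous over $\Z$. The real manifold $(X,c)$ is not of algebraic type.
\end{theorem}

Let $\mathcal U\subset\C^{20}\times\C^{20}$ be the space of pairs of cubic forms in four variables which cut out a smooth curve $\Sigma$ transversally. This curve has genus 10 and $K_\Sigma=\mathcal O(2)$. The theta characteristic $\mathcal O(1)$ has four independent sections. So it defines a quadratic form $\theta$ on $H_1(\Sigma;\Z/2)$ with Arf invariant $0$ \cite{at}. We use the following case of a theorem of I.~Banerjee and N.~Salter, which is needed nowhere else in this article.

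\begin{itemize}
\item[(F4)] The image of $\pi_1(\mathcal U)$ in $\Mod(\Sigma)$ is the stabilizer of $\theta$ \cite{bs}.
\end{itemize}

\noindent {\it Proof of Theorem~\ref{sextic}:}
The fibers of the projection of $\mathcal U$ to the second factor are smooth and connected, and they are nonempty outside a set of codimension at least 2. By \cite[Lemma~1.5(C)]{no}, the fundamental group of a general fiber maps onto $\pi_1(\mathcal U)$. By Zariski's theorem, so does the fundamental group of the intersection of $\mathcal U$ with a general line in that fiber.

Write $\bar p$ for the cubic form with coefficients conjugate to those of $p$. The quadruples $(p,\bar p,q,\bar q)$ are Zariski dense among all quadruples of cubics. So we can choose $p$ and $q$ such that
\begin{itemize}
\item $(p,\bar p)\in\mathcal U$, and the loops in the line $s\mapsto(p-sq,\bar p)$ generate $\pi_1(\mathcal U)$;
\item $p,\bar p,q,\bar q$ have no common zero;
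\item the real sextic $X=\{p\bar p=\epsilon^2q\bar q\}$ is nonsingular for all small $\epsilon>0$.
\end{itemize}
The last condition holds generically by Bertini's theorem. The function $t=p/\epsilon q=\epsilon\bar q/\bar p$ is a holomorphic fibration of $X$, with fibers
$$p=\epsilon t\,q,\qquad \bar p=\epsilon t^{-1}\bar q.$$
Complex conjugation $\conj$ covers $\rho(t)=1/\bar t$. Let $X_+$ and $X_-$ be the parts of $X$ over $|t|\geq1$ and $|t|\leq1$. Let $\Sigma=\{p=\bar p=0\}$ and $c_0=\conj|_\Sigma$.

Over the annulus $E=\{\frac12\leq|t|\leq2\}$ the fibers converge to $\Sigma$ as $\epsilon\to0$. Hence for small $\epsilon$ this part of $(X,\conj)$ is equivariantly $(\Sigma\times E,c_0\times\rho)$. In the coordinate $s=\epsilon t$, the fibers of $X_+$ converge to the curves $p-sq=\bar p=0$. By (F4), any given mapping class preserving $\theta$ is therefore a monodromy of $X_+$ once $\epsilon$ is small.

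Now we choose a second real structure on $\Sigma$. Let $S$ be a surface of genus 5 with one boundary component. Doubling a quadratic form on $S$ gives a quadratic form on the double of $S$ which has Arf invariant $0$ and is invariant under the reflection. Forms with the same Arf invariant are related by a diffeomorphism. So $\Sigma$ has a real structure $c_1$ which preserves $\theta$ and whose real part is one circle $\partial S$, bounding a half $S$ of $\Sigma$. The involution $c_0$ also preserves $\theta$, because $\mathcal O(1)$ is real. Hence $\varphi=c_0\circ c_1$ is a monodromy of $X_+$ for small $\epsilon$.

Cap off $X_+$ with $\Sigma\times D^2$ and apply Lemma~\ref{drag}(a). We get a fiber preserving diffeomorphism $\psi$ of $X_+$ which equals $\varphi\times\id$ near the boundary and is the identity near the singular fibers. Define
$$c=\conj\circ\psi\ \mbox{ on }X_+,\qquad c=\psi^{-1}\circ\conj\ \mbox{ on }X_-.$$
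Near $|t|=1$ both formulas give $c_1\times\rho$. So $c$ is a fibered real structure, equal to $\conj$ near the singular fibers. Its real part is the torus $\partial S\times S^1$, which bounds $S\times S^1$. The hyperplane class is $\frac12K_X$, so Lemma~\ref{thurston} applies. After an isotopy we obtain the required K\"ahler form and involution.

The sextic is simply connected and spin, with signature $-64$. The real part is connected and represents $w_2(X)=0$, but its Euler characteristic is $0>-64$. By Proposition~\ref{connected} below, $(X,c)$ is not of algebraic type.
\hfill $\Box$ \\

\begin{remark}
Since this torus is null-homologous over $\Z$, the last step also has an elementary proof. Let $X'$ be a simply connected spin real K\"ahler surface with $\sigma(X')<0$ and connected nonempty real part. By Riemann--Roch and Serre duality, $K_{X'}^{1/2}$ has a nonzero section, which can be taken real. Its square is a closed 2-form which orients $X'_\R$ and has positive integral over it. Hence $[X'_\R]\neq0$. This is an analogue of the classical fact that definite theta characteristics on dividing real curves have no sections (see \cite{vi}).
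\end{remark}

The K\"ahler classes in this section contain a large multiple of the fiber. In particular the form in Theorem~\ref{sextic} is not the Fubini--Study form. This leaves two questions.

\smallskip
\noindent {\bf Question.} Can a surface with a K\"ahler form in its canonical class have infinitely many topologically distinct anti-symplectic involutions?

\smallskip
\noindent {\bf Question.} Is the real manifold of Theorem~\ref{sextic} realized by a conjugation invariant symplectic hypersurface of $\C P^3$?

\section{A signature inequality for real K\"ahler surfaces}
\label{signature}

Let $(X,c)$ be a real K\"ahler surface with $\XR\neq\emptyset$. Fix a $c$-invariant K\"ahler metric $g$, with K\"ahler form $\omega$, and let $r$ be the distance to $\XR$. The quotient $Q=X/c$ is a closed oriented smooth 4-manifold: if $(r,\vartheta)$ are polar coordinates on a normal plane of $\XR$, we use $(r,2\vartheta)$ as polar coordinates on its quotient. The $G$-signature theorem and the Hodge decomposition give (see \cite{dk})
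\begin{equation}\label{numbers}
\sigma(Q)=\tfrac12\big(\sigma(X)-\chi(\XR)\big),\qquad b_2^+(Q)=p_g(X).
\end{equation}

\begin{theorem}\label{inequality}
If $Q$ is spin, then $\sigma(Q)\geq0$. Equivalently, $\chi(\XR)\leq\sigma(X)$.
\end{theorem}

The proof follows from Lemmas~\ref{metric}, \ref{hardy} and \ref{vanish}. If $\sigma(Q)<0$, then $Q$ has positive harmonic spinors. In a limit these give a holomorphic 2-form on $X$ which vanishes along $\XR$, and such a form is zero. We use N.~Hitchin's description of spinors on a K\"ahler manifold \cite{hi}. The fact that $c$ exchanges the two halves of the positive spinor bundle was used for free involutions by S.~Wang \cite{wa}. Below, $C$ denotes constants independent of $\epsilon$.

\begin{lemma}\label{metric}
For small $\epsilon>0$ there are smooth metrics $g_\epsilon$ on $Q$ such that $g_\epsilon=g$ where $r\geq2\epsilon$, $C^{-1}g\leq g_\epsilon\leq Cg$ on $Q\setminus\XR$, and the scalar curvature of $g_\epsilon$ is at least $-C$.
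\end{lemma}

\noindent {\it Proof:}
Identify a neighborhood of $\XR$ in $X$ with a disk bundle by the normal exponential map. Let $g_0$ be the connection metric built from $g|_{\XR}$, the normal connection and the flat metric $dr^2+r^2d\vartheta^2$ on the fibers. Since $\XR$ is totally geodesic, $g-g_0$ vanishes to second order along it. Let $\kappa$ be a cutoff function equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. The $c$-invariant metrics $g_0+\kappa(r/\epsilon)(g-g_0)$ are bounded in $C^2$ and converge uniformly to $g$. So their curvatures are uniformly bounded.

Where $r\leq\epsilon$, replace the fiber metric by $u(r)^2dr^2+r^2d\vartheta^2$. Here $u$ is nondecreasing, equal to $\frac12$ near $0$ and to $1$ near $\epsilon$. Near $r=0$ this is $\frac14(dr^2+r^2d(2\vartheta)^2)$, so we get a smooth metric $g_\epsilon$ on $Q$. The fibers have Gauss curvature $u'/(ru^3)\geq0$. A connection metric has totally geodesic fibers. By O'Neill's formula \cite[Chapter~9]{be}, its scalar curvature is the sum of those of the base and of the fiber, minus the squared norm of the integrability tensor. That norm is at most $Cr$.
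\hfill $\Box$ \\

\begin{lemma}\label{hardy}
Every positive spinor $\Phi$ on $(Q,g_\epsilon)$ satisfies
$$\int_{r\geq2\epsilon}\frac{|\Phi|^2}{r^2}\leq C\int_Q\big(|\nabla\Phi|^2+|\Phi|^2\big).$$
\end{lemma}

\noindent {\it Proof:}
It suffices to work in a fixed tubular neighborhood of $\XR$. Consider a normal circle of radius $r\geq2\epsilon$ in $Q$. It lifts to a path in $X$ from a point $y$ to $c(y)$. Since $\omega$ is parallel and $c^*\omega=-\omega$, parallel transport around the circle reverses the local K\"ahler form. So the holonomy $h\in SU(2)$ of the positive spinor bundle exchanges the two eigenlines of Clifford multiplication by $\omega$. Thus $h$ has trace zero, and its eigenvalues are $\pm i$. At every point of the circle we get
$$\sqrt2\,|\Phi|=|(h-1)\Phi|\leq\oint|\nabla\Phi|.$$
The circle has length at most $Cr$, so $\oint|\Phi|^2\leq Cr^2\oint|\nabla\Phi|^2$ by the Cauchy--Schwarz inequality. Now integrate over all the circles.
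\hfill $\Box$ \\

\begin{lemma}\label{vanish}
Let $\Phi$ be a positive harmonic spinor for a spin structure on $(X\setminus\XR,g)$. If $\int|\Phi|^2/r^2<\infty$, then $\Phi=0$.
\end{lemma}

\noindent {\it Proof:}
The spin structure is a holomorphic square root $K^{1/2}$ of the canonical bundle of $X\setminus\XR$. The positive spinor bundle splits into parallel summands $K^{1/2}\oplus(\Lambda^{0,2}\otimes K^{1/2})$, and the Dirac operator is $D=\sqrt2(\bar\partial+\bar\partial^*)$ \cite{hi}. Write $\Phi=\alpha+\beta$ accordingly. The operator $D^*D$ preserves the splitting. So for a compactly supported function $\mu$,
$$\|D(\mu\alpha)\|^2+\|D(\mu\beta)\|^2=\|D(\mu\Phi)\|^2=\int|d\mu|^2|\Phi|^2.$$
Take $\mu=\mu_\delta$ equal to $0$ for $r\leq\delta$ and to $1$ for $r\geq2\delta$, with $|d\mu_\delta|\leq C/\delta$. The right side is at most $C\int_{r\leq2\delta}|\Phi|^2/r^2$, which tends to $0$ with $\delta$. Hence $\bar\partial\alpha=0$ and $\bar\partial^*\beta=0$.

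The square $\Omega=\alpha^2$ is a holomorphic 2-form on $X\setminus\XR$ with $\int|\Omega|/r^2<\infty$. In particular $\Omega$ is integrable and $\int|d\mu_\delta||\Omega|\to0$. So $\bar\partial\Omega=0$ on $X$ in the sense of distributions, and $\Omega$ is holomorphic on $X$. Since $\XR$ has codimension 2, the function $r^{-2}$ is not integrable near any point of $\XR$. Therefore $\Omega$ vanishes at all real points. Locally $(X,\XR)$ is $(\C^2,\R^2)$, so $\Omega=0$ and $\alpha=0$.

The conjugate Hodge dual of $\beta$ is a holomorphic section of $K^{1/2}$ with the same norm as $\beta$. The same argument shows that it is zero.
\hfill $\Box$ \\

\noindent {\it Proof of Theorem~\ref{inequality}:}
Suppose that $\sigma(Q)<0$. The Dirac operator has index $-\sigma(Q)/8>0$. So for each $\epsilon$ there is a positive harmonic spinor $\Phi_\epsilon$ on $(Q,g_\epsilon)$ of $L^2$ norm 1. The Lichnerowicz formula and Lemma~\ref{metric} give $\int|\nabla\Phi_\epsilon|^2\leq C$.

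The metrics $g_\epsilon$ are uniformly equivalent to each other. By the inequalities of Kato and Sobolev, the functions $|\Phi_\epsilon|$ are therefore bounded in $L^4$. Hence $\int_{r\leq\delta}|\Phi_\epsilon|^2\leq C\delta$ for all small $\delta$.

On each compact subset of $Q\setminus\XR$ we have $g_\epsilon=g$ for small $\epsilon$. By elliptic regularity, a subsequence of the $\Phi_\epsilon$ converges smoothly on compact subsets to a harmonic spinor $\Phi$ on $(Q\setminus\XR,g)$. The last estimate shows that $\Phi\neq0$. By Lemma~\ref{hardy}, $\int|\Phi|^2/r^2<\infty$. The pullback of $\Phi$ to $X\setminus\XR$ contradicts Lemma~\ref{vanish}.
\hfill $\Box$ \\

When the real part is connected, the hypothesis can be read from the pair $(X,\XR)$.

\begin{prop}\label{connected}
Let $X$ be a real K\"ahler surface with $H_1(X;\Z/2)=0$. Suppose that $\XR$ is nonempty and connected, and that it represents $w_2(X)$ modulo~2. Then $\chi(\XR)\leq\sigma(X)$, with equality if $p_g(X)\leq15$.

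In particular, such a real part has Euler characteristic $-35$ if $X$ is a quintic in $\C P^3$, and $-64$ if $X$ is a sextic.
\end{prop}

\noindent {\it Proof:}
We show that $Q$ is spin. Since $\XR$ represents $w_2(X)$, its complement has a spin structure which does not extend over the normal disks. Two such structures differ by a class in $H^1(X;\Z/2)=0$. So this structure is unique, and $c$ lifts to its bundle of spin frames. The square of the lift is $\pm1$.

Along a normal circle, take the frame made of the radial vector, the angular vector and a fixed frame of $T\XR$. It is $c$-invariant. It makes one turn relative to a frame which extends over the disk, so it lifts to two closed loops of spin frames. The lift of $c$, or its negative, acts on each loop by a half turn. Hence its square is $1$.

Thus the spin structure descends to $Q\setminus\XR$. Twisting it by the class of the double cover changes it along a normal circle. Since $\XR$ is connected, one of the two structures extends over $Q$.

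Theorem~\ref{inequality} now gives the inequality. By \eqref{numbers} we have $0\leq\sigma(Q)\leq p_g(X)$, and $\sigma(Q)$ is divisible by $16$ by Rokhlin's theorem. So $\sigma(Q)=0$ if $p_g(X)\leq15$. Finally, $(p_g,\sigma)$ is $(4,-35)$ for a quintic and $(10,-64)$ for a sextic.
\hfill $\Box$ \\

The first three paragraphs of this proof are topological, so they apply to the involution of Theorem~\ref{sextic}. Its quotient is a spin manifold of signature $-32$. Thus Theorem~\ref{inequality} fails for anti-symplectic involutions, even on a K\"ahler surface.

\end{document}
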